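# When the Lens Condition Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trade can equalize factor prices when countries can divide among themselves the production of an integrated world economy. Deardorff's lens condition checks only divisions of the world into two blocs. It is sufficient with two factors, but not in general. We determine exactly the technologies for which it is sufficient, with any number of factors and any compact set of goods: every minimal linear relation among the goods' factor requirements must have at most two goods on each side. We list these technologies, and show that for every other technology the condition already fails with three countries. We also determine how many blocs must be checked for a given technology. With $m$ goods, the worst case is exactly $m-1$ for three factors and of order $m^{\lfloor d/2\rfloor}$ for $d\ge4$ factors. We apply the results to find how many actions are needed to test Blackwell dominance, and to characterize the probabilistic theories in which coexistent measurements are jointly measurable.

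## 1 Introduction

Trade in goods can substitute for the movement of factors only if countries are similar enough. Dixit and Norman (1980) make this precise: it must be possible to assign the output of the integrated world economy to countries so that each fully employs its endowment. Deardorff (1994) proposes a simpler test, the *lens condition*, which asks that endowments vary less across countries than factor requirements vary across goods. For which technologies does the simpler test give the right answer?

In this paper, we answer this question completely. We also determine what must replace the lens condition when it gives the wrong answer.

Consider a world with three factors and four goods. Three specialized goods use the factor bundles $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, and a balanced good uses $(1,1,1)$. Three countries own $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. Each country can employ its factors in two specialized goods, and the rest of the world, if integrated, could produce everything else. The lens condition therefore holds. Yet no country can make the balanced good.

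Deardorff proved that his condition is necessary, and sufficient with two countries, and he conjectured that it is sufficient in general. Demiroglu and Yun (1999) proved further cases and refuted the conjecture. Xiang (2001) proved it for two factors, the case used empirically by Debaere and Demiroglu (2003). To our knowledge, the boundary between these positive and negative results has remained open.

Our main results are in Sections 3 and 4. The lens condition requires feasibility after the countries are merged into two blocs in any way. Theorem 1 characterizes, for every technology, the least number of blocs that makes this kind of test exact. The number depends on which factor proportions are in use, but not on the scale at which they are used.

Theorem 2 shows that two blocs suffice if and only if no minimal linear relation among the goods has three or more goods on one side. In the example, the balanced good is the sum of three others. Theorem 3 lists the technologies that pass the test. They include the specific-factors model with any number of industries. With at least four factors and more goods than factors, however, a generic technology fails.

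Theorem 4 shows that no fixed number of blocs repairs the condition, even with three factors. Section 5 applies the results to statistical experiments and to measurements.

**Related Literature.** The lens condition is an inclusion between zonoids. It appears elsewhere as directional majorization, the linear convex order, and the comparison of experiments by two-action problems. Blackwell (1953) introduces comparison by $k$-action problems and shows that two actions suffice with two states. Bertschinger and Rauh (2014) and Chen (2026) study the two-action order, and Guéant (2026) gives recent counterexamples and positive results for parametric families. Bhandari (1988) and Martínez Pería, Massey, and Silvestre (2005) give sufficient conditions for directional majorization to imply majorization, including planar configurations in convex position. Our condition is necessary as well as sufficient, in every dimension.

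The test functions in Theorem 1 correspond to coarsest regular subdivisions (Gelfand, Kapranov, and Zelevinsky, 1994). The closest geometric result is due to Herrmann and Joswig (2010). They show that the polytopes whose coarsest regular subdivisions all have two cells are, up to oriented matroid, the joins of simplices, polygons, cross-polytopes, and prisms over simplices; see also Padrol (2013, Section 8.3). For finitely many goods in convex position, the list in Theorem 3 is theirs, and the connection with short circuits is implicit in it. Our proofs do not use their classification, and they allow goods that are not extreme and infinite sets of goods.

Doval, Eilat, Liu, and Zhou (2024) test a different feasibility problem with given marginals through the support function of a Minkowski sum, evaluated on finitely many extreme rays. We use this technique in Section 3. The counting and rigidity arguments behind Theorem 4 adapt classical ones for indecomposable polytopes (Shephard, 1963; Smilansky, 1987).

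**Mathematical conventions and definitions.** Let $\Delta=\{a\in\mathbb R^d_+:\mathbf 1\cdot a=1\}$. For profiles $p,v\in(\mathbb R^d)^n$, write $p\cdot v=\sum_ip_i\cdot v_i$. The set of nonnegative combinations of $F$ is $\operatorname{cone}F$.

A *circuit* of $S\subseteq\Delta$ is a minimal linearly dependent subset. Up to scale, it carries a unique relation
$$\sum_{a\in T}\beta_aa=\sum_{a\in U}\beta_aa,\qquad\beta_a>0. \tag{1}$$
The disjoint nonempty sets $T$ and $U$ are its *sides*.

Suppose $\varphi$ is a maximum of finitely many linear functions on a full-dimensional polyhedral cone $C$. Its *cells* are the maximal full-dimensional cones on which it is linear. They cover $C$, and any two meet in a common face. We use standard facts about polyhedra from Ziegler (1995).

## 2 Model

**Technology and endowments.** There are $d$ factors. As in Deardorff (1994), we fix the outputs and techniques of an integrated world equilibrium. We identify a good with its factor proportions $a\in\Delta$. A *technology* is a finite Borel measure $\mu$ on $\Delta$, which records the scale at which each good is produced. Its support $S$ is the set of goods, and world factor use is $V=\int a\,d\mu$.

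An *endowment profile* for $n$ countries is a vector $v=(v_1,\dots,v_n)\in(\mathbb R^d)^n$ with $\sum_iv_i=V$.

**Definition 1 (Factor price equalization).** The profile $v$ *permits factor price equalization (FPE)* if there are measurable shares $\theta_i:S\to[0,1]$ such that
$$\sum_i\theta_i=1\quad\text{and}\quad\int\theta_i(a)\,a\,d\mu=v_i\ \text{ for all }i.$$

**Definition 2 (Bloc conditions).** Let $k\ge2$. The profile $v$ satisfies the *$k$-bloc condition* if, for every partition of the countries into at most $k$ blocs, the profile of bloc totals permits FPE. The *lens condition* is the 2-bloc condition.

Thus, the lens condition says that every partial sum of the $v_i$ lies in the factor-use lens $Z=\{\int\theta(a)a\,d\mu:0\le\theta\le1\}$. FPE implies every bloc condition. We study the converse.

**Definition 3 (Bloc number).** The *bloc number* $\kappa(\mu)$ is the least $k\ge2$ such that, for every $n$, each profile satisfying the $k$-bloc condition permits FPE. If there is no such $k$, then $\kappa(\mu)=\infty$.

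Deardorff's conjecture was that $\kappa$ always equals 2.

**Remark 1.** The lens condition forces each $v_i$ to be nonnegative and to lie in the span of $S$. We therefore assume that $S$ spans $\mathbb R^d$; otherwise, replace $\mathbb R^d$ by the span. The proofs use only that $S$ is a compact subset of a hyperplane that misses the origin.

## 3 Basic characterization

In this section, we characterize the bloc number of an arbitrary technology.

**A Minkowski-sum representation.** The ways of distributing one unit of good $a$ form the simplex $\{(\theta_1a,\dots,\theta_na):\theta\ge0,\ \sum_i\theta_i=1\}$. The profiles that permit FPE form the $\mu$-weighted Minkowski sum of these simplices. This set is convex, and it is compact because the set of share functions is weak\* compact. A linear function $p\cdot v$ is maximized on it by giving each good to a country that values it most. Its support function is therefore
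$$h_\mu(p)=\int\max_i\,p_i\cdot a\;d\mu .$$
Merging countries amounts to giving them the same $p_i$. The separation theorem now yields the following.

**Observation 1.** The profile $v$ permits FPE if and only if
$$p\cdot v\le h_\mu(p) \tag{2}$$
for all $p\in(\mathbb R^d)^n$. It satisfies the $k$-bloc condition if and only if (2) holds whenever $p_1,\dots,p_n$ take at most $k$ distinct values.

**Test functions.** Most inequalities in (2) are implied by others. The next definition isolates the ones that matter.

**Definition 4 (Irreducible envelopes).** Let $F\subseteq\Delta$ be finite and span $\mathbb R^d$. An *envelope on $F$* is a maximum of finitely many linear functions on $\operatorname{cone}F$, each of whose cells is generated by points of $F$. A nonlinear envelope $\varphi$ is *irreducible* if every function that is linear on each cell of $\varphi$ has the form $c\varphi+\ell$, with $c\in\mathbb R$ and $\ell$ linear.

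An irreducible envelope is determined by its cells, up to positive scaling and the addition of a linear function. Up to this equivalence, $F$ has finitely many.

**Theorem 1 (Bloc number).**

1. *Suppose $S$ is finite. A profile with all $v_i\in\operatorname{cone}S$ permits FPE if and only if*
$$\sum_i\varphi(v_i)\le\int\varphi\,d\mu \tag{3}$$
*for every irreducible envelope $\varphi$ on $S$.*
2. *For any technology and any $k\ge2$, we have $\kappa(\mu)\le k$ if and only if every irreducible envelope on a finite spanning subset of $S$ has at most $k$ cells. If $S$ is finite, it suffices to consider envelopes on $S$.*

All proofs are in Appendix A.

The list of tests in (3) does not depend on the number of countries. Countries whose endowments lie in the same cell of $\varphi$ can be merged without changing (3), so a test with $k$ cells needs only $k$ blocs.

For the converse, place one country in each cell of an irreducible envelope, and let it produce the goods of that cell. Then (3) binds. Irreducibility implies that merging any two countries creates slack in every remaining nontrivial inequality. A small perturbation therefore destroys FPE, and no coarser partition of the world detects the failure.

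**Example 1.** In the introductory example, the only irreducible envelope is $\varphi(x)=-\min_jx_j$. It has three cells, so $\kappa=3$. Inequality (3) reads $\sum_i\min_jv_{ij}\ge1$: the countries' capacities to make the balanced good must add up to its world output.

## 4 The lens condition and its replacements

In this section, we first determine when the bloc number equals 2, and then how large it can be.

### 4.1 Two blocs

A circuit describes two minimal baskets of goods with the same factor content. Whether the lens condition suffices depends only on the sizes of these baskets.

**Theorem 2 (Sufficiency of the lens condition).** *For any technology, the following are equivalent:*

- *(a) The lens condition implies FPE for every number of countries.*
- *(b) The lens condition implies FPE for three countries.*
- *(c) Every circuit of $S$ has at most two goods on each side.*

To see why (c) is necessary, note that with three countries the lens condition asks only that each country have some full-employment plan. The plans need not fit together. They may produce one side of a circuit twice and the other side not at all. If the first side has three goods, we show that such plans can be chosen so that no reallocation corrects them.

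For sufficiency, we follow a boundary between two cells of an envelope. If it stops before crossing the whole cone, three goods surround the place where it stops, and they lie on one side of a circuit. Under (c), every boundary therefore runs all the way across, and every irreducible envelope has two cells.

**Corollary 1.** *With three factors, the lens condition is sufficient if and only if no good lies strictly inside a triangle formed by three others. With $d\ge4$ factors, it is insufficient whenever there are $d+1$ goods any $d$ of which are linearly independent.*

The first claim restates (c). The second holds because a circuit with at least five goods has at least three on some side.

**The technologies that pass.** Split $S$ into nonempty parts whose spans form a direct sum, and continue until no part can be split further. We call the resulting parts *components*.

**Theorem 3 (Classification).** *The lens condition is sufficient if and only if each component of $S$ has one of the following forms:*

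1. ***Specific factors.*** *Its span has a basis $o,e_1,\dots,e_s$, with $s\ge0$, such that every good is a real multiple of $o$, plus a nonnegative multiple of at most one $e_j$.*
2. ***Planar boundary.*** *Its span has dimension three, and no good lies in the relative interior of its convex hull.*
3. ***Complementary pairs.*** *Its span has a basis $o,e_1,\dots,e_s$ such that every good is a positive multiple of $o$ or of some $o\pm e_j$.*

The first form includes all two-factor technologies. It also includes economies in which all industries use labor and each uses its own kind of capital, with any range of capital intensities within an industry. In the third form, goods come in pairs, and every pair can be combined to use factors in the same proportions $o$. Linearly independent goods pass because each is its own component.

**Example 1 (continued).** Change the balanced good's bundle to $(1,1,\varepsilon)$. The lens condition is sufficient at $\varepsilon=0$ and insufficient for every $\varepsilon>0$.

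### 4.2 Many blocs

Let $K(m,d)$ denote the largest bloc number among technologies with at most $m$ goods spanning $\mathbb R^d$.

**Theorem 4 (Worst case).** *For $m\ge3$, we have $K(m,3)=m-1$. For each $d\ge4$, there are positive constants $c_d,C_d$ such that, for all $m\ge d$,*
$$c_d\,m^{\lfloor d/2\rfloor}\le K(m,d)\le C_d\,m^{\lfloor d/2\rfloor}.$$
*If $d\ge3$ and $S$ has nonempty interior relative to $\Delta$, then $\kappa(\mu)=\infty$.*

We make two observations. First, with four or more factors, the number of blocs needed can far exceed the number of goods. We do not determine the optimal constants in this case. Second, the circuit criterion is special to two blocs. With three factors, every side of a circuit has at most three goods, yet the bloc number is unbounded.

## 5 Applications

In this section, we apply our results to two other problems with the same structure.

### 5.1 Comparison of experiments

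Let there be $d$ states and a full-support prior. Identify an experiment with its distribution of posteriors $\mu$. In a decision problem whose actions have payoff vectors $p_1,\dots,p_k$, the experiment is worth $h_\mu(p)$. Say that $\mu$ *$k$-dominates* $\nu$ if $h_\mu(p)\ge h_\nu(p)$ for all $p\in(\mathbb R^d)^k$. Blackwell dominance is $k$-dominance for every $k$.

**Proposition 1.** *Let $k\ge2$. The experiment $\mu$ Blackwell dominates every experiment that it $k$-dominates if and only if $k\ge\kappa(\mu)$.*

Theorem 3 thus lists all experiments for which two-action problems suffice to test dominance, which gives the exact scope of Blackwell's two-state result. By Theorem 4, an experiment with $m$ signals and $d\ge3$ states can require on the order of $m^{\lfloor d/2\rfloor}$ actions, and never more.

### 5.2 Coexistence and joint measurability

A finite-dimensional probabilistic theory consists of a closed, pointed, convex cone $E$ of effects and a unit $u$ in its interior. A *measurement* is a finite list of elements of $E$ that sum to $u$. In quantum theory, $E$ is the positive semidefinite cone and $u$ is the identity.

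A finite family of measurements is *jointly measurable* if each is a stochastic relabeling of one measurement $(g_j)$. It is *coexistent* if there is a measurement $(g_j)$ such that every partial sum of every member equals $\sum_jt_jg_j$ for some $t_j\in[0,1]$. Subdividing outcomes shows that requiring $t_j\in\{0,1\}$ gives the same notion.

Joint measurability implies coexistence. The converse fails in quantum theory (Reeb, Reitzner, and Wolf, 2013), even for qubits (Uola et al., 2021). Normalize the extreme rays of $E$ by a strictly positive linear functional, and call the resulting set $X$.

**Proposition 2.** *Every coexistent family is jointly measurable if and only if every circuit of $X$ has at most two elements on each side.*

The two notions therefore coincide whenever $\dim E\le3$, which includes qubits over the real numbers. They also coincide when $X$ is the vertex set of a regular cross-polytope of any dimension.

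## Appendix A: Omitted proofs

### A.1 Omitted proofs from Section 3

Inequality (2) is unaffected by adding a common vector to all $p_i$ or by scaling $p$ positively. It therefore suffices to check it on the compact set
$$P=\Big\{p:\sum_ip_i=0,\ \|p\|=1\Big\}.$$
Fix $k\ge2$ and $n$. Call a technology *exact* if every $n$-country profile that satisfies the $k$-bloc condition permits FPE.

**Lemma A.1.** *The technology $\mu$ is exact if and only if every technology whose support is a finite spanning subset of $S$ is exact.*

*Proof.* We proceed in three steps.

First, suppose $\mu$ is exact and $\mu'\le c\mu$. We show that $\mu'$ is exact. Rescaling, take $c=1$. Let $v$ satisfy the $k$-bloc condition for $\mu'$, and fix $p$. Choose $w$ that permits FPE for $\mu-\mu'$ and satisfies $p\cdot w=h_{\mu-\mu'}(p)$. Because $h$ is additive in the measure, $v+w$ satisfies the $k$-bloc condition for $\mu$. Hence $p\cdot(v+w)\le h_\mu(p)$, that is, $p\cdot v\le h_{\mu'}(p)$.

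Second, suppose exact technologies $\mu_t$, with totals $V_t$, converge weakly to a spanning technology $\mu$. We show that $\mu$ is exact. For $p\in P$, we have $\max_ip_i\cdot a\ge0$, with equality only if all $p_i\cdot a$ vanish. As $S$ spans, $h_\mu>0$ on $P$. The functions $h_{\mu_t}$ are uniformly Lipschitz and converge pointwise, so they converge uniformly on $P$.

Let $v$ satisfy the $k$-bloc condition for $\mu$. Fix $\lambda\in(0,1)$, and set $v_i^t=V_t/n+\lambda(v_i-V/n)$. On $P$, we have $p\cdot v^t=\lambda\,p\cdot v$, and $\lambda h_\mu\le h_{\mu_t}$ for large $t$. Thus $v^t$ satisfies the $k$-bloc condition for $\mu_t$. Exactness gives $\lambda\,p\cdot v\le h_{\mu_t}(p)$ for every $p\in P$. Let $t\to\infty$ and then $\lambda\to1$.

Third, $\mu$ is a weak limit of measures on finite spanning subsets of $S$, so the second step proves the "if" direction. Conversely, a measure $\sum_ac_a\delta_a$ on such a subset is the weak limit of $\sum_ac_a\,\mu(\,\cdot\mid B_\varepsilon(a))$, where $B_\varepsilon(a)$ is the open ball around $a$. These measures span and are bounded by multiples of $\mu$. The first two steps prove the "only if" direction. ∎

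**Lemma A.2.** *Let $F\subseteq\Delta$ be finite and spanning.*

- *(a) For $g:F\to\mathbb R$, let $Q=\{q:q\cdot a\le g(a)\text{ for all }a\in F\}$. Then $\check g(x)=\max_{q\in Q}q\cdot x$ is an envelope on $F$. Its cells are the cones $\operatorname{cone}\{a:q\cdot a=g(a)\}$, where $q$ ranges over the vertices of $Q$.*
- *(b) Every envelope on $F$ is a linear function plus a finite sum of irreducible envelopes on $F$.*

*Proof.* (a) The polyhedron $Q$ is nonempty and contains no line. For $x\in\operatorname{cone}F$, the maximum is finite and is attained at a vertex. By complementary slackness, $q\in Q$ is optimal exactly when $x$ lies in the stated cone. That cone is full-dimensional exactly when $q$ is a vertex.

(b) Let $\varphi$ be an envelope with cells $C_i$. A function that is linear on each $C_i$, with gradients $q_i$, is convex if and only if
$$(q_i-q_j)\cdot a\ge0\qquad\text{for all }i,j\text{ and all }a\in F\cap C_i. \tag{4}$$
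Modulo linear functions, these convex functions form a pointed polyhedral cone $D$. Each is an envelope, because its cells are unions of the $C_i$. Since $\varphi\in D$, it remains to show that a generator $\psi$ of an extreme ray of $D$ is irreducible.

Let $\chi$ be linear on each cell of $\psi$, and write (4) for the cells of $\psi$. If one of these inequalities binds for $\psi$, then $a$ lies in both cells, so it also holds with equality for $\chi$. Hence $\psi\pm\varepsilon\chi$ is convex for small $\varepsilon$, and belongs to $D$. Extremality gives $\chi=c\psi+\ell$. ∎

*Proof of Theorem 1.* For part 1, necessity follows from sublinearity, since $\varphi(v_i)\le\int\theta_i\varphi\,d\mu$.

For sufficiency, note that (3) holds with equality for linear functions. By Lemma A.2(b), it then holds for all envelopes. Given $p$, let $g(a)=\max_ip_i\cdot a$ on $S$. Each $p_i$ belongs to $Q$, and $\check g\le g$ on $S$. Hence
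$$p\cdot v\le\sum_i\check g(v_i)\le\int\check g\,d\mu\le h_\mu(p).$$

For part 2, Lemma A.1 reduces the claim to finite $S$ and envelopes on $S$.

Suppose every irreducible envelope has at most $k$ cells, and let $v$ satisfy the $k$-bloc condition. Then $v_i\in Z\subseteq\operatorname{cone}S$. Given an irreducible $\varphi$, let $p_i$ be the gradient of a cell containing $v_i$. The $p_i$ take at most $k$ values, so
$$\sum_i\varphi(v_i)=p\cdot v\le h_\mu(p)\le\int\varphi\,d\mu .$$
By part 1, $v$ permits FPE.

Conversely, let $\varphi$ be irreducible, with cells $C_1,\dots,C_n$, distinct gradients $p_1,\dots,p_n$, and $n>k$. Divide each good equally among the countries $i$ whose cell $C_i$ contains it. The resulting profile $v^0$ permits FPE, and $p\cdot v^0=h_\mu(p)$.

Suppose that also $q\cdot v^0=h_\mu(q)$. Then $q_i\cdot a=\max_jq_j\cdot a$ for every good $a\in C_i$. These goods generate $C_i$, so $\max_jq_j\cdot x=q_i\cdot x$ on $C_i$. Irreducibility gives $q_i=cp_i+\ell$ for all $i$. If two of the $q_i$ coincide, then $c=0$ and all coincide.

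Thus $v^0$ satisfies (2) strictly on the compact set of $q\in P$ with at most $k$ distinct entries. Let $\bar p$ be the average of the $p_i$. For small $\varepsilon>0$, the profile $v_i=v_i^0+\varepsilon(p_i-\bar p)$ still satisfies the $k$-bloc condition. However,
$$p\cdot v=h_\mu(p)+\varepsilon\sum_i\|p_i-\bar p\|^2>h_\mu(p),$$
so $v$ does not permit FPE. ∎

### A.2 Omitted proofs from Section 4

*Proof of Theorem 2.* Clearly (a) implies (b).

**(b) implies (c).** Suppose a circuit (1) has distinct goods $t_1,t_2,t_3\in T$. Extend $T\cup U$ to a finite spanning set $F\subseteq S$. Let $\mu'$ give mass $\beta_a$ to each good $a$ in the circuit and mass 1 to the other goods of $F$. By Lemma A.1, it suffices to show that (b) fails for $\mu'$.

For $i=1,2,3$, choose $p_i$ such that
$$p_i\cdot t_j=\frac{1-3\cdot\mathbb 1[i=j]}{\beta_{t_j}}\qquad(j=1,2,3),$$
and $p_i\cdot a=0$ on the rest of the circuit. These values respect the circuit's only relation, so such $p_i$ exist. At each good in $T$, at least two countries attain $\max_ip_i\cdot a$.

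Assign the whole of each good in $T$ to each of two maximizing countries. Assign the goods in $U$ to nobody, and every other good to one maximizing country. Let $v_i$ be the factor content of country $i$'s assignment. By (1), the $v_i$ sum to world factor use under $\mu'$. Each $v_i$ lies in the lens of $\mu'$, and hence so does the total of the other two. The lens condition holds. But
$$p\cdot v-h_{\mu'}(p)=\sum_{a\in T}\beta_a\max_ip_i\cdot a-\sum_{a\in U}\beta_a\max_ip_i\cdot a=3,$$
so $v$ does not permit FPE.

**(c) implies (a).** Let $\varphi$ be irreducible on a finite spanning set $F\subseteq S$, and let $C=\operatorname{cone}F$. By Theorem 1, we must show that $\varphi$ has two cells.

Call a $(d-1)$-dimensional face of a cell a *wall* if it meets the interior of $C$. Since $\varphi$ is nonlinear, it has a wall $W$. Let $H=\operatorname{span}W$, with normal vector $\eta$. It suffices to show that $H$ meets the interior of no cell. In that case, $|\eta\cdot x|$ is linear on each cell and nonlinear on $C$. It then equals $c\varphi+\ell$ with $c\ne0$, so $\varphi$ has two cells.

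Suppose instead that $H$ meets the interior of a cell. Choose $x$ in the relative interior of $W$, and $y\in H$ in the interior of that cell. Both points range over relatively open subsets of $H$. We may therefore choose them so that the segment $[x,y]$ avoids all faces of dimension at most $d-3$. The segment lies in the interior of $C$.

Let $z$ be the point of the segment closest to $y$ that belongs to a wall contained in $H$. Call that wall $W_1$. Then $z\ne y$, and $z$ is not in the relative interior of $W_1$. Hence $z$ is in the relative interior of a $(d-2)$-dimensional face $R$ of $W_1$. The points of the segment just beyond $z$ lie in some cell $C'$, which has $R$ as a face. Let $W_2$ and $W_3$ be the two facets of $C'$ that contain $R$.

Let $\pi$ be the quotient map onto the plane $\mathbb R^d/\operatorname{span}R$, and let $w=\pi(y-z)$. The set $\pi(W_1)$ is a ray of the line $\pi(H)$. The set $\pi(C')$ is a pointed cone that is bounded by the rays $\pi(W_2)$ and $\pi(W_3)$ and contains $w$. We rule out two cases:

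- If $w\in\pi(W_1)$, the points just beyond $z$ lie in $W_1$. This contradicts the choice of $z$. So $w$ is nonzero and points opposite to $\pi(W_1)$.
- If $w\in\pi(W_j)$ for $j\in\{2,3\}$, then $W_j$ spans $H$ and contains the points just beyond $z$. It is then a wall in $H$, which again contradicts the choice of $z$.

Thus $w$ is interior to $\pi(C')$. Choose goods $a_j\in W_j\setminus R$ for $j=1,2,3$. Some combination of $\pi(a_1),\pi(a_2),\pi(a_3)$ with three positive coefficients vanishes.

Add $d-2$ goods of $R$ that form a basis of its span. The resulting $d+1$ goods span $\mathbb R^d$, so they satisfy a unique relation up to scale. Its support is a circuit with $a_1,a_2,a_3$ on the same side. This contradicts (c). ∎

*Proof of Theorem 3.* Every circuit lies in one component. By Theorem 2, it suffices to show that a single component $S$ satisfies (c) exactly when it has one of the three forms.

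**The three forms satisfy (c).** In form 2, circuits have at most four goods. Three goods on one side would put the fourth strictly inside their triangle.

In forms 1 and 3, group the goods that are not multiples of $o$ by their index $j$. A circuit that meets a group contains at least two of its goods, and any two of them span a plane containing $o$. By minimality, a circuit with more than three goods consists of two goods from each of two groups. In form 1, the two goods of a group are on opposite sides of the circuit. In form 3, they are on the same side. In either case, each side has two goods.

**Necessity in dimension at most three.** If the span has dimension at most two, take $o$ to be an extreme good. This gives form 1.

Suppose the dimension is three and some good $o$ is interior to the convex hull. The vectors $a-o$, for $a\in S$, positively span a plane. A minimal positively spanning subset of a plane consists of three vectors or of two pairs of opposite directions (Davis, 1954). Condition (c) excludes the first case. So $o$ is the crossing point of the diagonals of a quadrilateral of goods.

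There is no sixth good. One off both diagonal lines would form, with two vertices of the quadrilateral, a triangle that has $o$ strictly inside. One on a diagonal line would give two goods on the same ray from $o$. The nearer of these would lie strictly inside the triangle formed by the farther one and the ends of the other diagonal. Hence $S$ has form 3.

**Necessity in dimension at least four.** By (c), all circuits have at most four goods. The proof has five steps.

*Step 1: A circuit with four goods exists.* Suppose not, and take a basis of goods. Every other good is then a combination of exactly two basis goods. Join two basis goods by an edge when this occurs. Since $S$ is one component, the graph is connected, so it has adjacent edges $b_1b_2$ and $b_2b_3$. The goods $b_1$ and $b_3$, together with one further good on each of these two lines, form a circuit. This is a contradiction.

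Rescale the goods of a four-good circuit, allowing negative factors, so that $x_1+x_2+x_3+x_4=0$. Let $\Pi$ be their three-dimensional span. Call the lines spanned by $x_1+x_2$, $x_1+x_3$ and $x_1+x_4$ the *diagonals*. They are linearly independent.

A vector in $\Pi$ that lies on no diagonal has three nonzero coordinates in some basis formed by three of the $x_j$. Indeed, the coordinates of $\sum_ic_ix_i$ in the basis omitting $x_j$ are $c_i-c_j$. If every $c_j$ equals some other $c_i$, the vector lies on a diagonal.

*Step 2: Relations modulo $\Pi$.* Let $D\subseteq S\setminus\Pi$ be minimally dependent modulo $\Pi$, with relation $\sum_{a\in D}c_aa=w_D\in\Pi$. Then $|D|\ge2$. Suppose $w_D\ne0$ is a combination, with nonzero coefficients, of independent goods $J\subseteq\Pi$. Then $D\cup J$ is a circuit, so
$$|D|+|J|\le4. \tag{5}$$
By Step 1, $w_D$ must lie on a diagonal. We can then take $|J|=2$, which gives $|D|=2$. In particular, $w_D=0$ whenever $|D|\ge3$.

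*Step 3: The goods outside $\Pi$.* Put two such goods in the same *class* if they are proportional modulo $\Pi$. Rescale the members of each class to be equal modulo $\Pi$. By Step 2, the difference of two members is a nonzero vector on a diagonal. The three differences among three members sum to zero, so they lie on the same diagonal. Hence a class with at least two members lies in a plane that meets $\Pi$ in a diagonal.

A set $D$ as in Step 2 with $|D|\ge3$ has its members in distinct classes. These classes are singletons, because replacing a member by another member of its class would make $w_D$ nonzero.

Every relation modulo $\Pi$ is a sum of minimal ones. It follows that, in any linear relation among the goods of $S$, the terms from singleton classes sum to zero. Since $S$ is one component, there are no singleton classes. Consequently, distinct classes are linearly independent modulo $\Pi$. At least one class exists, because the dimension exceeds three.

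*Step 4: A common line.* Suppose two classes use different diagonals. After relabeling, these are spanned by $x_1+x_2$ and $x_1+x_3$. Take two goods from each class, together with $x_1$ and $x_4$. Up to scale, the only relation among these six goods comes from
$$(x_1+x_2)+(x_1+x_3)=x_1-x_4 .$$
It involves all six, which is impossible. So all classes use one diagonal, say the span of $o=x_1+x_2=-(x_3+x_4)$.

Suppose a good $x\in\Pi$ lies in neither $\operatorname{span}(x_1,x_2)$ nor $\operatorname{span}(x_3,x_4)$. For some $i\in\{1,2\}$, the set $J=\{x,x_i,x_3\}$ is a basis of $\Pi$. The vector $o$ lies in the span of no two members of $J$. This contradicts (5), with $D$ a pair from any class.

Thus $S$ is covered by at least three planes through the line $\mathbb Ro$. The planes are independent modulo $o$, and each contains at least two goods off that line.

*Step 5: Signs.* Suppose that, in every plane, the goods off $\mathbb Ro$ lie on one side of that line. Then $S$ has form 1.

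Otherwise, some plane has goods $x,x'$ on opposite sides. Rescale $o$ so that it is a positive combination of them. If another plane had two goods $y,y'$ on the same side, then $o$ would be a combination of $y$ and $y'$ with opposite signs. The circuit $\{x,x',y,y'\}$ would then have three goods on one side.

So every other plane has exactly two goods off the line, one on each side. Exchanging the roles of the planes gives the same conclusion for the first. Each pair has a positive combination on $\mathbb Ro$, and this is a positive multiple of $o$ because $\mathbf 1\cdot o>0$. Hence $S$ has form 3. ∎

*Proof of Theorem 4.* By Theorem 1, it suffices to count the cells of irreducible envelopes. We describe cells by their intersections with $\Delta$.

**Three factors, upper bound.** Suppose the subdivision has $N$ cells, $M\le m$ vertices and $L$ edges, of which $B\ge3$ lie on the boundary. Let cell $i$ have $s_i$ vertices. A function that is linear on each cell is given by $M$ vertex values, subject to $s_i-3$ equations for each $i$. By irreducibility, these functions form a space of dimension 4. Using $\sum_is_i=2L-B$ and Euler's formula $M-L+N=1$, we obtain
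$$4\ge M-\sum_i(s_i-3)=N-M+B+2 .$$
Hence $N\le m-1$.

**Three factors, lower bound.** The case $m=3$ is immediate, so let $m\ge4$. In affine coordinates on the plane, take $z_j=(j,j^2)$ for $1\le j\le m-1$, and $o=(0,-m^2)$. Map these points affinely and injectively into $\Delta$. Set $g(z_j)=0$ and $g(o)=1$.

For each $j\le m-2$, the affine function $(2j+1)x-j(j+1)-y$ vanishes at $z_j$ and $z_{j+1}$, is negative at the other $z_i$, and is positive at $o$. By Lemma A.2(a), the cells of $\check g$ include the $m-2$ triangles $oz_jz_{j+1}$. They also include the polygon spanned by the $z_j$, on which $\check g=0$.

Take any function that is linear on each cell. Subtract a linear function so that it vanishes on the polygon, and then a multiple of $\check g$ so that it vanishes at $o$. The remainder vanishes at all goods, and hence everywhere. So $\check g$ is irreducible and has at least $m-1$ cells.

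**More factors, upper bound.** The cells of a nonlinear envelope $\varphi$ correspond to distinct facets of the $d$-dimensional polytope $\operatorname{conv}\{(a,\varphi(a)):a\in S\}$. By the upper bound theorem (McMullen, 1970), a $d$-polytope with at most $m$ vertices has $O(m^{\lfloor d/2\rfloor})$ facets.

**More factors, lower bound.** We use two facts from Ziegler (1995, Lectures 0, 5 and 8):

- For $d\ge4$, the cyclic $d$-polytope with $M$ vertices is simplicial, has an edge between every two vertices, and has $\Theta(M^{\lfloor d/2\rfloor})$ facets.
- A Schlegel diagram of a polytope is a regular subdivision of a chosen facet. It is combinatorially equivalent to the complex of all other proper faces.

Identify the chosen facet of the cyclic polytope with $\Delta$. We obtain a convex function $\varphi_0$ with $\Theta(M^{\lfloor d/2\rfloor})$ simplicial cells, and an interior vertex $o$ that is joined by an edge to every other vertex.

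Let $\ell$ be the average of the linear pieces of $\varphi_0$ on the cells containing $o$. On $\Delta$, the function $\varphi_0-\ell$ is nonnegative and vanishes only at $o$. For small $\delta>0$, the function $\psi(x)=\varphi_0(x)-\ell(x)-\delta\,\mathbf 1\cdot x$ is therefore negative at $o$ and positive at every other vertex $z$. Let $y_z$ be its zero on the edge $[o,z]$.

Take as goods the $2(M-1)$ points $z$ and $y_z$, and let $\varphi=\max\{\psi,0\}$. The cells of $\varphi$ are of three kinds:

- The old cells that do not contain $o$.
- The old cells that contain $o$, truncated by $\psi\ge0$. Each is generated by its vertices $z$ and the corresponding $y_z$.
- The cell $\{\psi\le0\}$. It is generated by the $y_z$, because $o$ is interior to it.

So $\varphi$ is an envelope with $\Theta(M^{\lfloor d/2\rfloor})$ cells.

To see that it is irreducible, let $\chi$ be linear on each cell. Subtract a linear function so that $\chi$ vanishes on $\{\psi\le0\}$. On a truncated cell, $\chi$ and $\varphi$ vanish at the same $d-1$ independent points $y_z$, so $\chi=c\varphi$ there. Two truncated cells that share a vertex $z$ have the same $c$, because $\varphi(z)>0$.

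The facets of the vertex figure at $o$ are connected through shared vertices, so $c$ is common to all truncated cells. Every good lies in a truncated cell. Hence $\chi=c\varphi$ at all goods, and therefore everywhere. Taking $M=\lfloor m/2\rfloor+1$ proves the bound for large $m$, and reducing $c_d$ covers the remaining values.

**Supports with interior.** Such a support contains a homothetic copy of each configuration above. Invertible linear maps preserve irreducibility and the number of cells. Theorem 1 then gives $\kappa(\mu)=\infty$. ∎

### A.3 Omitted proofs from Section 5

*Proof of Proposition 1.* Suppose $k\ge\kappa(\mu)$ and $\mu$ $k$-dominates $\nu$. Given $p\in(\mathbb R^d)^n$, partition $\Delta$ into Borel sets $A_i$ on which action $i$ is optimal. Let $v_i=\int_{A_i}a\,d\nu$. The $v_i$ sum to the prior, which equals $V$.

For any $q$ with at most $k$ distinct entries, $q\cdot v\le h_\nu(q)\le h_\mu(q)$. So $v$ satisfies the $k$-bloc condition, and hence permits FPE. Therefore $h_\nu(p)=p\cdot v\le h_\mu(p)$.

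Suppose instead that $k<\kappa(\mu)$. Take a profile $v$ that satisfies the $k$-bloc condition and violates (2) at some $p$. Let $\nu$ put mass $\mathbf 1\cdot v_i$ on the posterior $v_i/(\mathbf 1\cdot v_i)$, omitting any zero vectors. Then $\nu$ is an experiment with the same prior. The $k$-bloc condition gives
$$h_\nu(q)=\sum_i\max_jq_j\cdot v_i\le h_\mu(q)\qquad\text{for all }q\in(\mathbb R^d)^k .$$
So $\mu$ $k$-dominates $\nu$. But $h_\nu(p)\ge p\cdot v>h_\mu(p)$, so Blackwell dominance fails. ∎

*Proof of Proposition 2.* Suppose $X$ satisfies the circuit condition, and let $(g_j)$ witness the coexistence of a family. Write each $g_j$ as a finite nonnegative combination of points of $X$, and collect terms. This gives a measurement $(\mu(a)a)_{a\in S}$ with $S\subseteq X$ finite.

Regard $\mu$ as a technology with $V=u$, as Remark 1 allows. Each member of the family is a profile that satisfies the lens condition. By Theorem 2, it permits FPE, which means that it is a stochastic relabeling of $(\mu(a)a)_{a\in S}$. So the family is jointly measurable.

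Conversely, suppose some circuit of $X$ has at least three elements on one side. Because $u$ is interior to $E$, there is a measurement $(\mu(a)a)_{a\in S}$ whose finite support $S\subseteq X$ contains that circuit. Theorem 2 gives a three-outcome measurement $v$ that satisfies the lens condition for $\mu$ but does not permit FPE. The two measurements are coexistent.

If they were jointly measurable, there would be $g_{ai}\in E$ with $\sum_ig_{ai}=\mu(a)a$ and $\sum_ag_{ai}=v_i$. Since each $a$ spans an extreme ray, $g_{ai}=\theta_i(a)\mu(a)a$ for some shares $\theta_i(a)$. Then $v$ would permit FPE, a contradiction. ∎
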